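\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sines}{\mathcal S}

\begin{document}

\title{State Transfer on Long Paths with Loops of Fixed Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study state transfer between the ends of a path on $n$ vertices that carries a loop of weight $w$ at each end. Kirkland and van Bommel showed that, for each $n\ge3$, pretty good state transfer fails for a dense set of weights in $[1,\infty)$, and they gave the lower bound $(1-2/w^2)^2$ on the attainable fidelity. We prove that for every fixed real $w$ other than $0$ and $\pm1$, the supremum of the fidelity is $1-O(1/n)$, and pretty good state transfer occurs for a positive proportion of all lengths. Both statements are false for the three excluded weights. If $w$ is not a quotient of sines of rational multiples of $\pi$, then pretty good state transfer fails for only $O(\log^2X)$ lengths $n\le X$. If $w$ is an integer with $|w|\ge3$, it never fails. The proofs rest on estimates for the algebraic conjugates of the eigenvalues.
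\end{abstract}

\section{Introduction}\label{sec:intro}

A chain of coupled spins can serve as a wire for quantum information, as proposed by Bose~\cite{B03}. An excitation placed at one end evolves under the Hamiltonian of the chain, and the \emph{fidelity} $p(t)$ is the probability of finding it at the other end at time $t$. For XX couplings the Hamiltonian may be taken to be the adjacency matrix of a path, with loops representing local magnetic fields. There is \emph{perfect state transfer} if $p(t)=1$ for some $t$, and \emph{pretty good state transfer} (PGST) if $\sup_t p(t)=1$.

Christandl et al.~\cite{CDDEKL05} ruled out perfect state transfer between the ends of an unweighted path on four or more vertices, and Kempton, Lippner, and Yau~\cite{KLY17a} showed that loops do not change this. Godsil, Kirkland, Severini, and Smith~\cite{GKSS12} proved that the unweighted path on $n$ vertices has PGST exactly when $n+1$ is a prime, twice a prime, or a power of $2$. For the Laplacian, which amounts to placing loops of weight $1$ at the ends, Banchi, Coutinho, Godsil, and Severini~\cite{BCGS17} proved that $n$ must be a power of $2$. In both cases the suitable lengths have density zero.

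Let $P_n^w$ be the path on $n$ vertices with a loop of weight $w$ at each end, and let $F_n(w)=\sup_{t\ge0}p(t)$. One line of work on $P_n^w$ takes $w$ to be transcendental. Kempton, Lippner, and Yau~\cite{KLY} proved that $F_n(w)=1$ for such weights. Their method was extended to asymmetric graphs by Eisenberg, Kempton, and Lippner~\cite{EKL}, and to transcendental edge weights by van Bommel~\cite{vB20} and Ballif et al.~\cite{BKLSTW}.

A second line of work takes $w$ to be large~\cite{CLMS09,LLY,LSU12}. Kirkland and van Bommel~\cite{KvB} obtained fidelity at least $(1-2/w^2)^2$ at explicit readout times, for $w\ge\sqrt2$ and $n$ large enough. They also proved that for each $n\ge3$, the weights with $F_n(w)<1$ are dense in $[1,\infty)$. Lippner and Shi~\cite{LS23,LS24} gave bounds of the same kind for more general graphs, and recently obtained fast transfer on paths from loops of growing weight next to the ends~\cite{LS26}. All of these bounds approach $1$ only as the weight grows. We know of no earlier result that gives $F_n(w)\to1$, or PGST for infinitely many $n$, for a fixed algebraic weight other than $0,\pm1$.

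In this paper we fix $w$ and let $n$ vary. From this point of view, the failures of PGST found in \cite{KvB} turn out to be both small and rare. Our main result, proved in Section~\ref{sec:fid}, is that
\[
F_n(w)\ge 1-\frac{C_w}{n}\qquad\text{for every real }w\notin\{0,1,-1\},
\]
whereas $F_n(0)$ and $F_n(\pm1)$ do not tend to $1$. Thus any fixed field, however weak, allows fidelity arbitrarily close to $1$ on all sufficiently long chains, unless it is $0$ or $\pm1$. The sharper statements involve the countable set
\[
\sines=\left\{\frac{\sin\pi a}{\sin\pi b}: a,b\in\Q,\ b\notin\Z\right\},
\]
whose only rational members are $0,\pm\frac12,\pm1,\pm2$. For $w\notin\sines$, the error term above improves to $O(n^{-2+\epsilon})$, and we show in Section~\ref{sec:almost} that $F_n(w)=1$ for all but $O(\log^2X)$ lengths $n\le X$. For $w\in\sines\setminus\{0,\pm1\}$, the latter statement holds along an arithmetic progression of lengths. In Section~\ref{sec:integer} we give explicit weights, including all integers with $|w|\ge3$, that yield PGST for every length. The supporting estimates are developed in Sections~\ref{sec:est} and~\ref{sec:rel}.

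We note two limitations. Unlike the bound in \cite{KvB}, our results give no information on the readout time. Also, for a general algebraic $w\notin\sines$, we do not prove that the set of lengths without PGST is finite.

\section{Preliminaries}\label{sec:prelim}

This section reduces our problems to arithmetic questions about the eigenvalues.

Let $n\ge2$, let $A_n(w)$ be the adjacency matrix of $P_n^w$, and put $U(t)=\exp(itA_n(w))$, so that $p(t)=|U(t)_{1,n}|^2$. Conjugation by $\mathrm{diag}((-1)^\ell)$ takes $A_n(w)$ to $-A_n(-w)$, and hence $F_n(-w)=F_n(w)$.

An eigenvector $x$ is determined by $x_1$. So the eigenvalues are simple, and the eigenvector for $\lambda$ satisfies $x_{n+1-\ell}=s_\lambda x_\ell$ for a sign $s_\lambda=\pm1$. With $q_\lambda=x_1^2/x^Tx$, we have
\begin{equation}\label{eq:amp}
U(t)_{1,n}=\sum_\lambda s_\lambda q_\lambda e^{it\lambda},\qquad q_\lambda>0,\qquad \sum_\lambda q_\lambda=1.
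\end{equation}
Let $f_n^+$ and $f_n^-$ be the characteristic polynomials of $A_n(w)$ on the symmetric and the antisymmetric vectors. They have coefficients in $\Z[w]$ and degrees $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. The sum of the roots of $f_n^\pm$ is $w\pm1$ for even $n$, and $w$ for odd $n$.

A \emph{relation} is an integer vector $a=(a_\lambda)$, indexed by the eigenvalues, with $\sum a_\lambda\lambda=0$. Part a) of the next lemma is Kronecker's approximation theorem, and part b) is from \cite{BCGS17,KLY}.

\begin{lemma}\label{lem:kron}
a) Let $\theta_\lambda$ be real numbers with $\sum a_\lambda\theta_\lambda\in2\pi\Z$ for every relation $a$. Then there are times $t_k\ge0$ such that $e^{it_k\lambda}\to e^{i\theta_\lambda}$ for every $\lambda$.\\
b) There is PGST if and only if $\sum_{s_\lambda=-1}a_\lambda$ is even for every relation with $\sum a_\lambda=0$.
\end{lemma}

The following is a case of the trace criterion of \cite{KLY} and \cite[Theorem 2.11]{EKL}.

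\begin{lemma}\label{lem:trace}
Suppose that $w\ne0$, and that $f_n^+$ and $f_n^-$ are irreducible over a subfield $K$ of $\mathbb C$ containing $w$. Then $P_n^w$ has PGST.
\end{lemma}

\begin{proof}
Take a relation with $\sum a_\lambda=0$. Let $a^\pm$ be the sum of its entries over the roots of $f_n^\pm$, and let $\mu^\pm$ be the mean of those roots. Averaging the relation over the Galois group gives $a^+\mu^++a^-\mu^-=0$. Since $a^++a^-=0$ and $\mu^+\ne\mu^-$, we get $a^-=0$.
\end{proof}

Extend a vector to the indices $0$ and $n+1$ by the recurrence $x_{\ell-1}+x_{\ell+1}=\lambda x_\ell$. A symmetric or antisymmetric solution is an eigenvector exactly when $x_0=wx_1$. If $\lambda=z+z^{-1}$ with $z\neq\pm1$, these solutions are the multiples of $x_\ell=z^{n+1-\ell}\pm z^\ell$. Hence $\lambda$ is a root of $f_n^\pm$ if and only if $z$ is a root of
\begin{equation}\label{eq:R}
R_n^\pm(z)=z^n(z-w)\mp(wz-1).
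\end{equation}
The roots of $R_n^\pm$ are closed under inversion. If $w\ne0,\pm1$, then neither $w$ nor $1/w$ is a root, and so $R_n^+$ and $R_n^-$ have no common root. For $\lambda=2$ the solutions are linear in $\ell$, from which we see that
\begin{equation}\label{eq:two}
2\text{ or }-2\text{ is an eigenvalue only if } |w|=1\text{ or }|w|=\tfrac{n+1}{n-1}.
\end{equation}
For $\lambda=2\cos\theta\in(-2,2)$, the eigenvector is $\cos((\ell-\frac{n+1}2)\theta)$ or $\sin((\ell-\frac{n+1}2)\theta)$, with squared norm $\frac12(n\pm\sin n\theta/\sin\theta)$; compare \cite[Section 5]{KvB}. Therefore
\begin{equation}\label{eq:trig}
w=\frac{\cos\frac{(n+1)\theta}2}{\cos\frac{(n-1)\theta}2}\quad\text{or}\quad w=\frac{\sin\frac{(n+1)\theta}2}{\sin\frac{(n-1)\theta}2},
\qquad\text{and}\qquad q_\lambda\le\frac{2}{n-|\sin\theta|^{-1}}\ \text{ if } n|\sin\theta|>1.
\end{equation}

We call an eigenvalue \emph{cyclotomic} if it equals $\zeta+\zeta^{-1}$ for a root of unity $\zeta$.

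\begin{lemma}\label{lem:cyc}
Let $w\ne0,\pm1$. There are a finite set $\mathcal C_w\subset(-2,2)$ and a positive integer $m_w$ such that, for all large $n$, every cyclotomic eigenvalue of $A_n(w)$ lies in $\mathcal C_w$, and there are none when $m_w$ divides $n$. If $w\notin\sines$, we may take $\mathcal C_w=\emptyset$ and $m_w=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:two}, we need only consider roots of unity $\zeta\ne\pm1$. The last claim then follows from \eqref{eq:trig}.

If $R_n^\pm(\zeta)=0$, then $(\zeta,\pm\zeta^n)$ lies on the curve $y=(wx-1)/(x-w)$. An irreducible plane curve with infinitely many points whose coordinates are roots of unity has an equation of the form $x^ay^b=c$ \cite{Lang}. Our curve does not, since $y$ has a pole at $x=w\ne0$. So only finitely many $\zeta$ occur as $n$ varies. Let $m_w$ be a common multiple of their orders. If $m_w$ divides $n$, then \eqref{eq:R} becomes $\zeta-w=\pm(w\zeta-1)$, which forces $\zeta=\mp1$.
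\end{proof}

\section{PGST for Integer Values of $w$}\label{sec:integer}

We start with some weights for which irreducibility is elementary. For integer $w\ge2$, the polynomials \eqref{eq:R} arise in Salem's construction of Salem numbers, and the argument below follows his~\cite{Salem}.

\begin{lemma}\label{lem:rational}
The rational members of $\sines$ are $0,\pm\frac12,\pm1,\pm2$. If $A_n(2)$ has a cyclotomic eigenvalue in $(-2,2)$, then $n\equiv2\pmod 3$.
\end{lemma}

\begin{proof}
Up to a root of unity, a nonzero number $2\sin\pi a$ equals $1-\zeta$ with $\zeta=e^{2\pi ia}$. For a prime $\ell$, its $\ell$-adic valuation is $1/\varphi(\ell^k)$ if $\zeta$ has order $\ell^k$, and is $0$ otherwise. This lies in $[0,1]$, and equals $1$ only for $\ell=2$ and $\zeta=-1$. The valuations of a nonzero rational number are integers, so the first claim follows.

If $w=2$, the same argument shows that the numerator in \eqref{eq:trig} is $\pm1$, so that the denominator is $\pm\frac12$ with the same sign. Then $(n+1)\theta\in\pi\Z$, and the subtraction formula gives $\cos\theta=\frac12$. Hence $3$ divides $n+1$.
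\end{proof}

\begin{theorem}\label{thm:integer}
a) If $w$ is an integer with $|w|\ge3$, then $P_n^w$ has PGST for every $n\ge2$.\\
b) The same holds if $w\in(-1,1)$ is rational and its reduced denominator is a prime power greater than $2$.\\
c) If $w=\pm2$, then $P_n^w$ has PGST when $n\not\equiv2\pmod3$, and does not when $n\equiv14\pmod{24}$.
\end{theorem}

\begin{proof}
We may assume that $w>0$. For the positive assertions, we show that $f_n^\pm$ is irreducible over $\Q$ and apply Lemma~\ref{lem:trace}. This is immediate for $(n,w)=(2,3)$, and for $(n,w)=(3,2)$, where $f_3^+=x^2-2x-2$. In every other case there is no cyclotomic eigenvalue, by \eqref{eq:two}, \eqref{eq:trig} and Lemma~\ref{lem:rational}. By a theorem of Kronecker, the roots of a monic integer polynomial with all roots in $[-2,2]$ are cyclotomic. It therefore suffices to show that all but one of the monic irreducible factors of $f_n^\pm$ are of this kind.

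On the symmetric vectors, and on the antisymmetric vectors, $A_n(w)-A_n(0)$ is positive semidefinite of rank one. By interlacing, $f_n^\pm$ has at most one root outside $[-2,2]$. This settles the case of integer $w$. In b), all roots lie in $[-2,2]$ and are integral away from the prime $\ell$ that divides the denominator. The Newton polygon of $R_n^\pm$ shows that exactly one root of $f_n^\pm$ is not $\ell$-adically integral, which settles this case too.

Finally, let $w=2$ and $n=24j+14$. The vector $(1,-1,-2,-1,1,2,1,-1,\dots,1,-1)^T$ is an antisymmetric eigenvector for the eigenvalue $1$. Give each root of $f_n^+$ the coefficient $6j+3$ and each root of $f_n^-$ the coefficient $-(6j+2)$, and then subtract $n/2=12j+7$ from the coefficient of the eigenvalue $1$. The coefficients sum to zero, and they form a relation because $3(6j+3)-(6j+2)-(12j+7)=0$. Their sum over the roots of $f_n^-$ is $-(6j+3)(12j+7)$, which is odd. Lemma~\ref{lem:kron} b) now rules out PGST.
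\end{proof}

\section{Estimates for the Eigenvalues and their Conjugates}\label{sec:est}

In this section and the next two, $w$ is a real algebraic number other than $0,\pm1$, and $K$ is a fixed number field containing $w$. The letter $C$ and the implied constants may depend on $w$, $K$ and other fixed parameters, but not on $n$.

We use standard facts about heights~\cite{BG}. For each place $v$ of $K$, fix an extension $|\cdot|_v$ to $\overline K$ of the corresponding usual absolute value on $\Q$. Put $d_v=[K_v:\Q_v]/[K:\Q]$, and let $\delta_v$ be $1$ for archimedean $v$ and $0$ otherwise, so that $\sum_v d_v\delta_v=1$. Call a finite set $Z\subset\overline K$ \emph{stable} if it is closed under conjugation over $K$. With $h$ the absolute logarithmic Weil height, a stable set satisfies
\[
H(Z):=\sum_{z\in Z}h(z)=\sum_vd_v\sum_{z\in Z}\log^+|z|_v .
\]
The determinants $\Delta\ne0$ below have their rows permuted by conjugation over $K$. Hence $\Delta^2\in K$, and the product formula gives $\sum_vd_v\log|\Delta|_v=0$.

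Let $V$ be the finite set of places with $|w|_v>1$. Then $h(w)=\sum_{v\in V}d_v\log|w|_v$, and this is positive because $w$ is neither $0$ nor a root of unity.

\begin{lemma}\label{lem:local}
The following hold for all large $n$.\\
a) Every root $z$ of $R_n^\pm$ satisfies $h(z)\le C/n$.\\
b) For each $v\in V$, the polynomial $R_n^\pm$ has a root $\tau_v^\pm$ with $|\tau_v^\pm-w|_v\le C|w|_v^{-n}$. Every root $z$ of $R_n^\pm$ other than $\tau_v^\pm$ and its inverse satisfies $\big|\log|z|_v\big|\le C/n$.
\end{lemma}

\begin{proof}
a) By \eqref{eq:R}, $nh(z)\le h(wz-1)+h(z-w)\le2h(z)+2h(w)+2\log2$.

b) Put $W=|w|_v$. If $v$ is nonarchimedean, the Newton polygon gives one root $\tau$ of absolute value $W$, one of absolute value $1/W$, and $n-1$ of absolute value $1$. Then \eqref{eq:R} gives $|\tau-w|_v=W^{2-n}$.

If $v$ is archimedean, take a large constant $c$. For large $n$ we have $|z^n(z-w)|_v>|wz-1|_v$ on both of the circles $|z|_v=1+c/n$ and $|z-w|_v=cW^{-n}$. By Rouch\'e's theorem, exactly one root lies outside the first circle, and that root lies inside the second. Closure under inversion gives the lower bound for the remaining roots.
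\end{proof}

We will need the theorem of Amoroso and David, whose case $k=1$ is due to Dobrowolski~\cite{Dob}.

\begin{theorem}\cite{AD}\label{thm:AD}
For each $k\ge1$ there are constants $c,\kappa>0$ with the following property. If $z_1,\dots,z_k$ are multiplicatively independent algebraic numbers that generate a field of degree $D$ over $\Q$, then $h(z_1)\cdots h(z_k)\ge cD^{-1}(\log 3D)^{-\kappa}$.
\end{theorem}

For roots of $R_n^+R_n^-$ we have $\log 3D=O(\log n)$. So by Lemma~\ref{lem:local} a), any $k$ multiplicatively independent roots satisfy
\begin{equation}\label{eq:deg}
[K(z_1,\dots,z_k):K]\ge C^{-1}n^k(\log n)^{-\kappa}.
\end{equation}

The next lemma is a variant of inequalities of Mignotte~\cite{Mig} and of Mignotte and Waldschmidt~\cite{MW}. We include a proof, since we need it at several places at once.

\begin{lemma}\label{lem:approx}
Fix $\alpha\in K$. Let $Z$ be a stable set with $\alpha\notin Z$, $|Z|=O(n)$ and $H(Z)=O(1)$. Let $T$ be a finite set of places, and choose $z_v\in Z$ for each $v\in T$. Then
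\[
-\sum_{v\in T}d_v\log|z_v-\alpha|_v\le|Z|\,h(\alpha)+O(\sqrt n\log n).
\]
\end{lemma}

\begin{proof}
Put $r=\lceil\sqrt n\rceil$ and $M=|Z|+r$. Form the $M\times M$ matrix with columns indexed by $0\le m<M$, with a row $(z^m)$ for each $z\in Z$ and a row $\big(\binom mj\alpha^{m-j}\big)$ for each $0\le j<r$. Its determinant $\Delta$ is nonzero, since a nonzero polynomial of degree less than $M$ cannot vanish on $Z$ and also to order $r$ at $\alpha$.

For $v\in T$, subtract a combination of the last $r$ rows from the row of $z_v$, so as to replace $z_v^m$ by the Taylor remainder
\[
z_v^m-\sum_{j<r}\binom mj\alpha^{m-j}(z_v-\alpha)^j .
\]
This is $(z_v-\alpha)^r$ times a sum of $\binom mr$ monomials of degree $m-r$ in $z_v$ and $\alpha$. Expanding the determinant, we obtain for every $v$
\[
\log|\Delta|_v\le\delta_v(M+r^2+r)\log M+M\sum_{z\in Z}\log^+|z|_v+(r+1)M\log^+|\alpha|_v+r\log|z_v-\alpha|_v,
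\]
where the last term is omitted if $v\notin T$. Multiply by $d_v$, sum over $v$, and divide by $r$.
\end{proof}

For a factor $g\in K[x]$ of $f_n^\pm$, write $Z(g)=\{z:g(z+z^{-1})=0\}$. We call an irreducible factor \emph{non-cyclotomic} if its roots are not cyclotomic.

\begin{theorem}\label{thm:outlier}
Let $n$ be large, and let $g$ be a non-cyclotomic irreducible factor of $f_n^\pm$ over $K$. Then $\tau_v^\pm\in Z(g)$ for some $v\in V$.
\end{theorem}

\begin{proof}
Suppose not. Apply Lemma~\ref{lem:approx} to the set $Z$ of roots of $R_n^\pm$ outside $Z(g)$, with $\alpha=w$, $T=V$ and $z_v=\tau_v^\pm$. By Lemma~\ref{lem:local},
\[
nh(w)-O(1)\le(n+1-|Z(g)|)\,h(w)+O(\sqrt n\log n).
\]
So $|Z(g)|=O(\sqrt n\log n)$, which contradicts \eqref{eq:deg} with $k=1$.
\end{proof}

\begin{cor}\label{cor:one}
Suppose that $w\notin\sines$, and that $|w|_v>1$ at exactly one place of $\Q(w)$. Then $P_n^w$ has PGST for all large $n$. In particular, this holds for every Salem number, and for every Pisot number outside $\sines$.
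\end{cor}

\begin{proof}
For large $n$, Lemma~\ref{lem:cyc} and Theorem~\ref{thm:outlier} show that $f_n^\pm$ is irreducible over $\Q(w)$, so Lemma~\ref{lem:trace} applies. Salem numbers lie outside $\sines$ because the members of $\sines$ are totally real.
\end{proof}

\section{PGST for Almost All Values of $n$}\label{sec:almost}

When $V$ has several elements, different factors of $f_n^\pm$ might contain the roots $\tau_v^\pm$ for different $v$. Call $n$ \emph{exceptional} if $f_n^+$ or $f_n^-$ has two non-cyclotomic irreducible factors over $K$. We show that many exceptional lengths of similar size would place too many algebraic numbers of small height near $w$. The argument is in the spirit of Mahler's discriminant inequality~\cite{Mahler} and Mumford's gap principle~\cite{Mum}.

\begin{lemma}\label{lem:gap}
There is a constant $\eta>0$ such that, for large integers $N$, the interval $[N,(1+\eta)N]$ contains $O(\log N)$ exceptional integers.
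\end{lemma}

\begin{proof}
Let $0<\eta\le\frac14$; no constant below depends on $\eta$. For each exceptional $n$ in the interval, choose a non-cyclotomic irreducible factor $g_n$ with $|Z(g_n)|\le\frac{n+1}2\le\frac23N$. By Theorem~\ref{thm:outlier}, $Z(g_n)$ contains a root $\tau_v^\pm$ for some $v\in V$. Since $V$ is finite, it suffices to bound the number $r\le N$ of those $n$ that share one place $v$. We may assume that $r\ge12$.

Put $W=|w|_v$, and let $Z$ be the union of these $r$ sets $Z(g_n)$. They are disjoint, because by \eqref{eq:R} an element common to the sets for $n$ and $n'$ would satisfy $z^{n-n'}=\pm1$. So $Z$ contains distinct points $\tau_1,\dots,\tau_r$ with $|\tau_j-w|_v\le CW^{-N}$. Moreover $M:=|Z|\le\frac23rN$ and $H(Z)=O(r)$.

Define
\[
\psi(x)=\frac{x^N(x-w)}{wx-1},\qquad J=\left\lceil\frac M{N+1}\right\rceil\le\frac23r+1,
\]
and consider the functions $x^i\psi(x)^k$ with $0\le i\le N$ and $0\le k<J$. They are linearly independent, since $x$ has degree $N+1$ over $K(\psi)$. After multiplication by $(wx-1)^{J-1}$, they therefore form a basis for the polynomials of degree less than $J(N+1)$. As $J(N+1)\ge M$, the matrix of their values on $Z$, with rows indexed by $Z$, has a nonzero $M\times M$ minor $\Delta$.

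For $z\in Z(g_n)$ we have $\psi(z)=\pm z^{N-n}$. Thus at any place $u$, the entries in the row of $z$ are bounded by
\begin{equation}\label{eq:row}
\max(|z|_u,|z|_u^{-1})^{E},\qquad E=N(1+\eta r).
\end{equation}

We next improve this bound at $v$ for the rows of $\tau_{J+1},\dots,\tau_r$. Let $\phi$ be one of our functions, and expand it as $\phi(x)=\sum_mc_m(x-w)^m$. Then
\[
|c_m|_v\le(CW^N)^JN^m .
\]
For archimedean $v$, this is Cauchy's estimate on the circle $|x-w|_v=1/N$, where $|x|_v^N\le eW^N$ and $|wx-1|_v$ is bounded below. For nonarchimedean $v$, it follows from the Gauss norm on the disc $|x-w|_v\le1$.

The divided difference $\phi[\tau_1,\dots,\tau_j]$ equals $\sum_{m\ge j-1}c_m\mathsf h_{m-j+1}(\tau_1-w,\dots,\tau_j-w)$, where $\mathsf h_d$ is the complete homogeneous symmetric polynomial of degree $d$. Since $|\tau_a-w|_v\le1/(2N)$ for all $a$, its absolute value is at most $(CW^N)^J(2N)^j$. Now, for $j=r,r-1,\dots,J+1$ in turn, subtract from the row of $\tau_j$ the combination of the rows of $\tau_1,\dots,\tau_{j-1}$ given by Lagrange interpolation. This leaves $\Delta$ unchanged, and the new entries satisfy
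\begin{equation}\label{eq:newrow}
\Big|\phi[\tau_1,\dots,\tau_j]\prod_{a<j}(\tau_j-\tau_a)\Big|_v\le(CN)^{2r}\,W^{-N(j-1-J)}.
\end{equation}

Use \eqref{eq:newrow} for these rows at $v$, and \eqref{eq:row}, which is at least $1$, everywhere else. The product formula gives
\[
d_vN\log W\binom{r-J}2\le M\log M+2EH(Z)+O(r^2\log N)=O\big(rN\log N+\eta r^2N+r^2\log N\big).
\]
Here $\binom{r-J}2\ge\frac12(\frac r3-2)^2\ge r^2/72$. If $\eta$ is small and $N$ is large, the last two terms on the right can be absorbed into the left side. This leaves $r=O(\log N)$.
\end{proof}

We can now count the lengths for which PGST fails.

\begin{theorem}\label{thm:almost}
Let $w$ be any real number other than $0,\pm1$, and let $m_w$ be as in Lemma~\ref{lem:cyc}. Then $P_n^w$ has PGST for all but $O(\log^2X)$ of the multiples $n\le X$ of $m_w$. In particular, if $w\notin\sines$, then $P_n^w$ has PGST for all but $O(\log^2X)$ lengths $n\le X$.
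\end{theorem}

\begin{proof}
For transcendental $w$, PGST holds for every $n$ by \cite{KLY}. Let $w$ be algebraic. If $n$ is a large multiple of $m_w$ that is not exceptional, then $f_n^+$ and $f_n^-$ are irreducible over $K$, and Lemma~\ref{lem:trace} gives PGST. Covering the large integers up to $X$ by $O(\log X)$ intervals as in Lemma~\ref{lem:gap}, we find $O(\log^2X)$ exceptional lengths.
\end{proof}

\begin{remark}
Together with \cite{GKSS12,BCGS17}, this shows that the lengths with PGST have positive lower density if and only if $w\ne0,\pm1$. Theorem~\ref{thm:integer} c) shows that the restriction to a progression cannot be dropped for all $w\in\sines$. Failures also occur outside $\sines$. For example, $A_3(7/3)$ has eigenvalues $3,\frac73,-\frac23$, and the relation $(9,-11,2)$ prevents PGST.
\end{remark}

\section{Linear Relations Among the Eigenvalues}\label{sec:rel}

To bound the fidelity for every length, including the exceptional ones, we need to describe all relations. We do this by showing that the Galois group is large. Theorem~\ref{thm:AD} has been used before to connect small heights with large Galois groups~\cite{AD,AM}.

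Enlarge $K$ so that it contains $\mathcal C_w$. Let $\Omega$ be the set of non-cyclotomic eigenvalues of $A_n(w)$, and let $G$ be the Galois group of $K(\Omega)$ over $K$.

\begin{lemma}\label{lem:orbits}
Fix $k\ge1$ and $\epsilon>0$, and let $n$ be large. Then the $G$-orbit of any $k$-tuple of distinct elements of $\Omega$ has at least $n^{k-\epsilon}$ members.
\end{lemma}

\begin{proof}
Write the entries of the tuple as $z_j+z_j^{-1}$. The size of the orbit is at least $2^{-k}[K(z_1,\dots,z_k):K]$. By \eqref{eq:deg}, it is enough to prove that $z_1,\dots,z_k$ are multiplicatively independent.

Suppose that $\prod z_j^{a_j}=1$, where $|a_1|>0$ is the largest of the $|a_j|$. By Theorem~\ref{thm:outlier}, after conjugating over $K$ and possibly inverting $z_1$, we may assume that $z_1=\tau$, where $\{\tau,\tau'\}=\{\tau_v^+,\tau_v^-\}$ for some $v\in V$. For each automorphism $\sigma$ of $\overline K$ over $K(\tau)$, we have
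\[
a_1\log|\tau|_v+\sum_{j\ge2}a_j\log|\sigma z_j|_v=0 .
\]
No $\sigma z_j$ with $j\ge2$ equals $\tau$ or $1/\tau$. By Lemma~\ref{lem:local} b), one of them must equal $\tau'$ or $1/\tau'$, since otherwise the sum over $j\ge2$ would be $O(|a_1|/n)$. Thus $\sigma^{-1}\tau'$ is one of the numbers $z_j^{\pm1}$, and so $[K(\tau,\tau'):K(\tau)]\le2k$.

It follows that $\xi=\tau/\tau'$ has at most $2k(n+1)$ conjugates over $K$. We also have $\xi\ne1$, $h(\xi)=O(1/n)$ and $|\xi-1|_v\le C|w|_v^{-n}$. Applying Lemma~\ref{lem:approx} to these conjugates, with $\alpha=1$ and $T=\{v\}$, gives $n=O(\sqrt n\log n)$. This is false for large $n$.
\end{proof}

The next lemma is our only use of the classification of finite simple groups.

\begin{lemma}\label{lem:simple}
There is an absolute integer constant $c$ such that every nonabelian simple subgroup $T$ of the symmetric group $S_n$ has an element $g\ne1$ with at most $n^c$ images under $\mathrm{Aut}(T)$.
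\end{lemma}

\begin{proof}
By increasing $c$, we may ignore finitely many groups. For an alternating group, take a $3$-cycle.

Otherwise $T$ is of Lie type over $\mathbb F_Q$, with untwisted rank $\ell$, say. It has a nontrivial complex representation of degree at most $n$, so the bounds of Landazuri and Seitz~\cite{LaS} give $n\ge Q^{c_1\ell}$ for an absolute constant $c_1>0$. Also $|\mathrm{Out}(T)|\le Q^{O(\ell)}$; see \cite[Chapter 5]{KL}. It therefore suffices to find a nontrivial conjugacy class of $T$ of size $Q^{O(\ell)}$. If $T$ is exceptional, then $|T|\le Q^{248}$. If $T$ is classical, it is the central quotient of a matrix group of dimension $d\le2\ell+1$ over $\mathbb F_Q$ or $\mathbb F_{Q^2}$. That group contains a non-scalar matrix $u$ with $\mathrm{rank}(u-I)\le2$, namely a long root element, and there are at most $Q^{8d}$ such matrices.
\end{proof}

Set $b=3(c+3)$.

\begin{lemma}\label{lem:support}
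Let $n$ be large, and let $\Gamma$ be a permutation group on at most $n$ points. Suppose that for each $k\le b$, every orbit on $k$-tuples of distinct points has at least $n^{k-1/4}$ members. Then every nontrivial normal subgroup of $\Gamma$ contains a non-identity element that moves at most $b$ points.
\end{lemma}

\begin{proof}
It suffices to consider a minimal normal subgroup $L$.

Suppose first that $L$ is abelian. Let $B$ be a nontrivial orbit of $L$, and let $x\in B$. The stabiliser $\Gamma_x$ preserves $B$, so $|B|\ge n^{3/4}\ge4$. In the regular abelian group that $L$ induces on $B$, choose $\alpha\ne1$ and $\beta\notin\{1,\alpha,\alpha^{-1}\}$. The points $x,\alpha x,\beta x,\alpha\beta x$ are distinct. An element of $\Gamma$ that fixes the first three commutes with $\alpha$ and $\beta$ on $B$, and so fixes the fourth. The orbit of this $4$-tuple then has at most $n^3$ members, a contradiction.

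Hence $L$ is a product of $r$ isomorphic nonabelian simple groups, which $\Gamma$ permutes by conjugation. Since $2^r\le n!$, we have $r\le n^2$. By Lemma~\ref{lem:simple}, some $g\ne1$ in one of the factors has at most $n^{c+2}$ conjugates in $\Gamma$. Put $j=c+3$. If $g$ moved more than $3j$ points, we could greedily choose a tuple $(x_1,gx_1,\dots,x_j,gx_j)$ of distinct points. Its image under $\gamma\in\Gamma$ is determined by $\gamma x_1,\dots,\gamma x_j$ and $\gamma g\gamma^{-1}$. Its orbit would thus have at most $n^{j+c+2}=n^{2j-1}$ members, again a contradiction.
\end{proof}

These lemmas combine to give the required description.

\begin{theorem}\label{thm:blocks}
Fix $0<\epsilon\le\frac14$. For all large $n$, the set $\Omega$ can be partitioned into classes of size at least $n^{1-\epsilon}$ such that every relation is constant on each class.
\end{theorem}

\begin{proof}
For $\lambda,\mu\in\Omega$, write $\lambda\sim\mu$ if $a_\lambda=a_\mu$ for every relation $a$. The group $G$ fixes the cyclotomic eigenvalues and permutes the relations, so it preserves $\sim$. If $\lambda\sim\mu\ne\lambda$, then the class of $\lambda$ contains the $G_\lambda$-orbit of $\mu$, which has at least $n^{1-\epsilon}$ members by Lemma~\ref{lem:orbits}. It remains to show that there are no singleton classes.

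Suppose that their union $\Omega_1$ is nonempty, and let $\Gamma$ be the group that $G$ induces on $\Omega_1$. By Lemma~\ref{lem:orbits}, $\Gamma$ is nontrivial and satisfies the hypothesis of Lemma~\ref{lem:support}. So it has a non-identity element whose support $X$ has at most $b$ points. For any set $Y\subset\Omega_1$, a uniformly random $\Gamma$-translate of $X$ meets $Y$ with probability at most $b|Y|n^{-3/4}$. We can therefore greedily find at least $n^{3/4}/b^2$ conjugates of this element with disjoint supports. Hence $|\Gamma|\ge2^{n^{3/4}/b^2}$.

There are at most $n^{1/4}$ classes that are not singletons. The normal subgroup $G_1$ of $G$ that fixes each of them setwise thus has index at most $n^{n^{1/4}}$, which is less than $|\Gamma|$. So $G_1$ induces a nontrivial normal subgroup of $\Gamma$. By Lemma~\ref{lem:support}, some $g\in G_1$ acts nontrivially on $\Omega_1$ and moves at most $b$ of its points.

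For any relation $a$, the relation $a-ga$ is supported on those points. If it were nonzero, with support of size $k\le b$, then one of these $k$ eigenvalues would lie in the field generated by the others. The orbit of the corresponding $k$-tuple would have at most $n^{k-1}$ members, contrary to Lemma~\ref{lem:orbits}. Hence $ga=a$ for every relation $a$. This means that $g\lambda\sim\lambda$ for all $\lambda\in\Omega_1$, which is impossible for a point moved by $g$.
\end{proof}

\section{Consequences for Fidelity}\label{sec:fid}

By Theorem~\ref{thm:blocks}, any phase that obstructs PGST can be shared among a large class of eigenvalues, at little cost to the fidelity. This leads to the main theorem of the paper.

\begin{theorem}\label{thm:main}
Let $w$ be a real number.\\
a) If $w\ne0,\pm1$, then there is a constant $C_w$ such that $F_n(w)\ge1-C_w/n$ for all $n\ge2$.\\
b) If $w\notin\sines$, then for each $\epsilon>0$ there is a constant $C_{w,\epsilon}$ such that $F_n(w)\ge1-C_{w,\epsilon}n^{-2+\epsilon}$ for all $n\ge2$.\\
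c) If $w\in\{0,1,-1\}$, then $\liminf_{n\to\infty}F_n(w)<1$.\\
In particular, $F_n(w)\to1$ as $n\to\infty$ if and only if $w\ne0,\pm1$.
\end{theorem}

\begin{proof}
For a) and b), we may assume by \cite{KLY} that $w$ is algebraic, and by adjusting the constants that $n$ is large. Take the partition of Theorem~\ref{thm:blocks}, with $0<\epsilon\le\frac14$. For a class $B$, let $\phi_B=\pi/|B|$ if $B$ contains an odd number of roots of $f_n^-$, and let $\phi_B=0$ otherwise. Define
\[
\theta_\lambda=\begin{cases}\frac\pi2(1-s_\lambda)+\phi_B,&\lambda\in B,\\ 0,&\lambda\text{ cyclotomic}.\end{cases}
\]
The sum of the $\theta_\lambda$ over each class lies in $2\pi\Z$. Every relation is constant on each class, so Lemma~\ref{lem:kron} a) applies. By \eqref{eq:amp}, there is a sequence of times along which the real part of $U(t)_{1,n}$ tends to
\[
\sum_B\sum_{\lambda\in B}q_\lambda\cos\phi_B+\sum_{\lambda\text{ cyclotomic}}s_\lambda q_\lambda\ \ge\ 1-\frac{\pi^2}2n^{-2+2\epsilon}-2\sum_{\lambda\text{ cyclotomic}}q_\lambda .
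\]
Since $x^2\ge2x-1$ for real $x$, it follows that
\[
F_n(w)\ge1-\pi^2n^{-2+2\epsilon}-4\sum_{\lambda\text{ cyclotomic}}q_\lambda .
\]
By Lemma~\ref{lem:cyc} and \eqref{eq:trig}, the last sum is $O(1/n)$, and it is empty when $w\notin\sines$. This proves a) and b).

For c), we use three-term relations among cosines, as in \cite{GKSS12}. It is enough to treat $w=0$ and $w=1$. Take $n=3m-1$ in the first case and $n=3m$ in the second. The eigenvalues are then $\mu_j=2\cos\frac{j\pi}{3m}$, where $1\le j<3m$ or $0\le j<3m$ respectively. The signs $s_{\mu_j}$ alternate with $j$, and for $j\ge1$ we have, respectively,
\[
q_{\mu_j}=\frac2{3m}\sin^2\frac{j\pi}{3m}\qquad\text{or}\qquad q_{\mu_j}=\frac2{3m}\cos^2\frac{j\pi}{6m}.
\]
For $m/4\le j\le3m/4$ we have $\mu_j+\mu_{2m-j}+\mu_{2m+j}=0$. These three eigenvalues have the same sign $s_\lambda$, and each has $q_\lambda\ge c_0/m$ for an absolute constant $c_0>0$. Subtracting the relations for $j$ and $j+1$ gives a relation $a$ with six entries $\pm1$, for which $\sum a_\lambda=0$ and $\sum_{s_\lambda=-1}a_\lambda$ is odd. There are $m/4-O(1)$ such relations with disjoint supports.

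Fix $t$, write $U(t)_{1,n}=\sqrt{p(t)}\,e^{i\gamma}$, and define $\omega_\lambda\in(-\pi,\pi]$ by $e^{i\omega_\lambda}=s_\lambda e^{i(t\lambda-\gamma)}$. Each of our relations gives $\sum a_\lambda\omega_\lambda\equiv\pi\pmod{2\pi}$, so one of its six eigenvalues has $|\omega_\lambda|\ge\pi/6$. Therefore
\[
1-\sqrt{p(t)}=\sum_\lambda q_\lambda(1-\cos\omega_\lambda)\ge\Big(\frac m4-O(1)\Big)\frac{c_0}m\Big(1-\cos\frac\pi6\Big).
\]
For large $m$, the right side exceeds a positive constant that does not depend on $t$ or $m$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} applies to every weight $w>1$ in the dense sets of \cite{KvB}, and also to $0<|w|<1$, where all eigenvalues lie in $[-2,2]$ and there is no dominant pair to exploit. The constants depend on the arithmetic of $w$, and we make no claim that the convergence is uniform in $w$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} F. Amoroso, S. David. Le probl\`eme de Lehmer en dimension sup\'erieure. \emph{J. Reine Angew. Math.} 513, 145--179 (1999).

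\bibitem{AM} F. Amoroso, D. Masser. Lower bounds for the height in Galois extensions. \emph{Bull. Lond. Math. Soc.} 48, 1008--1012 (2016).

\bibitem{BKLSTW} A. Ballif, M. Kempton, J.B. Larsen, K. Sandall, C. Tamon, T. Wai. Pretty good quantum state transfer via transcendental edge weights. arXiv:2609.16549 (2026).

\bibitem{BCGS17} L. Banchi, G. Coutinho, C. Godsil, S. Severini. Pretty good state transfer in qubit chains--the Heisenberg Hamiltonian. \emph{J. Math. Phys.} 58, 032202 (2017).

\bibitem{BG} E. Bombieri, W. Gubler. \emph{Heights in Diophantine Geometry}. Cambridge University Press (2006).

\bibitem{B03} S. Bose. Quantum communication through an unmodulated spin chain. \emph{Phys. Rev. Lett.} 91, 207901 (2003).

\bibitem{CLMS09} A. Casaccino, S. Lloyd, S. Mancini, S. Severini. Quantum state transfer through a qubit network with energy shifts and fluctuations. \emph{Int. J. Quantum Inf.} 7, 1417--1427 (2009).

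\bibitem{CDDEKL05} M. Christandl, N. Datta, T.C. Dorlas, A. Ekert, A. Kay, A.J. Landahl. Perfect transfer of arbitrary states in quantum spin networks. \emph{Phys. Rev. A} 71, 032312 (2005).

\bibitem{Dob} E. Dobrowolski. On a question of Lehmer and the number of irreducible factors of a polynomial. \emph{Acta Arith.} 34, 391--401 (1979).

\bibitem{EKL} O. Eisenberg, M. Kempton, G. Lippner. Pretty good quantum state transfer in asymmetric graphs via potential. \emph{Discrete Math.} 342, 2821--2833 (2019).

\bibitem{GKSS12} C. Godsil, S. Kirkland, S. Severini, J. Smith. Number-theoretic nature of communication in quantum spin systems. \emph{Phys. Rev. Lett.} 109, 050502 (2012).

\bibitem{KLY17a} M. Kempton, G. Lippner, S.-T. Yau. Perfect state transfer on graphs with a potential. \emph{Quantum Inf. Comput.} 17, 303--327 (2017).

\bibitem{KLY} M. Kempton, G. Lippner, S.-T. Yau. Pretty good quantum state transfer in symmetric spin networks via magnetic field. \emph{Quantum Inf. Process.} 16, 210 (2017).

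\bibitem{KvB} S. Kirkland, C.M. van Bommel. State transfer on paths with weighted loops. arXiv:2112.02369 (2021).

\bibitem{KL} P. Kleidman, M. Liebeck. \emph{The Subgroup Structure of the Finite Classical Groups}. Cambridge University Press (1990).

\bibitem{LaS} V. Landazuri, G.M. Seitz. On the minimal degrees of projective representations of the finite Chevalley groups. \emph{J. Algebra} 32, 418--443 (1974).

\bibitem{Lang} S. Lang. Division points on curves. \emph{Ann. Mat. Pura Appl.} 70, 229--234 (1965).

\bibitem{LLY} Y. Lin, G. Lippner, S.-T. Yau. Quantum tunneling on graphs. \emph{Commun. Math. Phys.} 311, 113--132 (2012).

\bibitem{LSU12} T. Linneweber, J. Stolze, G.S. Uhrig. Perfect state transfer in XX chains induced by boundary magnetic fields. \emph{Int. J. Quantum Inf.} 10, 1250029 (2012).

\bibitem{LS23} G. Lippner, Y. Shi. Quantifying state transfer strength on graphs with involution. arXiv:2310.08690 (2023).

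\bibitem{LS24} G. Lippner, Y. Shi. Strong quantum state transfer on graphs via loop edges. arXiv:2404.01173 (2024).

\bibitem{LS26} G. Lippner, Y. Shi. Fast state transfer via loop weights. arXiv:2601.20237 (2026).

\bibitem{Mahler} K. Mahler. An inequality for the discriminant of a polynomial. \emph{Michigan Math. J.} 11, 257--262 (1964).

\bibitem{Mig} M. Mignotte. Approximation des nombres alg\'ebriques par des nombres alg\'ebriques de grand degr\'e. \emph{Ann. Fac. Sci. Toulouse Math.} (5) 1, 165--170 (1979).

\bibitem{MW} M. Mignotte, M. Waldschmidt. On algebraic numbers of small height: linear forms in one logarithm. \emph{J. Number Theory} 47, 43--62 (1994).

\bibitem{Mum} D. Mumford. A remark on Mordell's conjecture. \emph{Amer. J. Math.} 87, 1007--1016 (1965).

\bibitem{Salem} R. Salem. Power series with integral coefficients. \emph{Duke Math. J.} 12, 153--172 (1945).

\bibitem{vB20} C.M. van Bommel. Pretty good state transfer and minimal polynomials. arXiv:2010.06779 (2020).

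\end{thebibliography}
\end{document}
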